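\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{a4wide}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{corollary}[thm]{Corollary}

\begin{document}
\title{Universality of line graph intervals by parity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fiala, Hubi\v{c}ka and Long showed that, for each $d\geq 3$, every countable partial order embeds into the homomorphism order of line graphs of graphs with maximum degree $d$. We give a short proof that treats all $d$ at once. One application of the handshaking lemma replaces their analysis of edge-colorings, cores and images of gadgets.
\end{abstract}

\section{Introduction}

All graphs $G=(V_G,E_G)$ in this paper are finite and simple. A \emph{homomorphism} from $G$ to $H$ is a mapping $V_G\to V_H$ that takes edges to edges. When one exists we write $G\to H$ or $G\leq H$. Identifying graphs that map to each other turns this relation into a partial order, the \emph{homomorphism order}; see~\cite{Hell2004}.

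A partial order is \emph{universal} if every finite or countably infinite partial order embeds into it. The homomorphism order has this property~\cite{PT}, and so does its analogue on oriented paths~\cite{HN}.

Two edges are \emph{adjacent} if they are distinct and have a common end. The set $E_G$ with this adjacency is the \emph{line graph} $L(G)$. Following Roberson~\cite{Roberson}, we write $[K_d,K_{d+1})_{\mathcal L}$ for the class of line graphs satisfying $K_d\leq L(G)<K_{d+1}$. A classical theorem ties these intervals to the maximum degree.

\begin{thm}[Vizing \cite{Vizing}]
If $G$ has maximum degree $d$, then $L(G)\to K_{d+1}$.
\end{thm}

\begin{corollary}\label{cor:interval}
If $G$ has maximum degree $d\geq 3$, then $L(G)\in[K_d,K_{d+1})_{\mathcal L}$.
\end{corollary}

\begin{proof}
Pairwise adjacent edges either share a vertex or form a triangle. So the largest clique of $L(G)$ has size $d$, which gives $K_d\to L(G)$ and $K_{d+1}\not\to L(G)$.
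\end{proof}

Roberson asked whether these intervals contain infinite antichains. The answer came in the following stronger form, which is the theorem we reprove.

\begin{thm}[Fiala, Hubi\v{c}ka and Long \cite{FHL}]\label{thm:main}
For each $d\geq 3$, the interval $[K_d,K_{d+1})_{\mathcal L}$ is universal.
\end{thm}

As noted in~\cite{FHL}, the case $d=3$ can also be extracted from a construction of \v{S}\'amal~\cite{Samal} based on snarks. For general $d$ we know only the original proof, to which the later accounts~\cite{FHL15,FHL26} refer. It uses the \emph{dragon}, that is, $K_{d+1}$ with one edge subdivided, and controls it in three steps. The dragon is shown not to be $d$-edge-colorable, separately for odd and even $d$. Its line graph is shown to be a core, separately for $d=3$ and $d\geq4$. Finally its possible images in the target graph are determined, which for $d=3$ takes a further case analysis that is left to the reader.

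Our proof needs none of these steps, because it never asks where a gadget is mapped. Each gadget is attached by a bridge, and a parity count shows that bridges go to bridges. This alone forces a homomorphism of line graphs to induce a covering of the cubic graphs that carry the gadgets. Divisibility is then read off from the numbers of vertices.

Several ideas are borrowed. From~\cite{FHL} we take the reduction to divisibility, which goes back to Hedrl\'{\i}n~\cite{Hedrlin}, the placement of a gadget at the middle of every edge, and the link with locally injective homomorphisms. Pulling cycles back along edge mappings comes from Jaeger's approach to the Petersen coloring conjecture~\cite{Jaeger}. In that setting Mkrtchyan~\cite{Mkrtchyan} observed that a triangle-free target forces stars to map to stars, and Hakobyan and Mkrtchyan~\cite[Lemma~1]{HM} showed by parity that such mappings between cubic graphs preserve bridges. Lemma~\ref{lem:strings} adapts their argument to graphs that need not be regular. This matters for even $d$, where regular graphs have no bridges. Our contribution is this adaptation and its use in proving Theorem~\ref{thm:main}.

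Section~\ref{sec:divisibility} recalls the reduction to divisibility. Section~\ref{sec:balloon} introduces the gadget and proves the parity lemma, and Section~\ref{sec:final} deduces the theorem. Section~\ref{sec:concluding} notes an extension to large girth.

\section{Representation by divisibility}
\label{sec:divisibility}

We include a condensed form of the argument from~\cite{FHL}.

\begin{lemma}[\cite{FHL}]\label{lem:order}
For every countable partial order $(Q,\preceq)$ there are nonempty finite sets $U(x)\subseteq\{3,4,\dots\}$, $x\in Q$, such that $x\preceq y$ if and only if every element of $U(x)$ has a divisor in $U(y)$.
\end{lemma}

\begin{proof}
Name the elements of $Q$ by odd primes, and let $\leq$ be the usual order of integers. With $z$ and $w$ ranging over $Q$, put
\[
a(x)=\prod_{z\leq x,\ z\succeq x} z,
\qquad
U(x)=\{a(w)\mid w\leq x,\ w\preceq x\}.
\]
Note that $x$ divides $a(x)$ and that $a(x)\in U(x)$.

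Let $x\preceq y$ and consider any $w\preceq x$. If $w\leq y$, then $a(w)$ itself lies in $U(y)$. If $w>y$, then each prime factor $z$ of $a(y)$ satisfies $z\leq w$ and $z\succeq w$, so $a(y)$ divides $a(w)$.

Conversely, if $a(x)$ has a divisor $a(w)$ with $w\preceq y$, then the prime $w$ divides $a(x)$. Hence $x\preceq w\preceq y$.
\end{proof}

\section{Balloon graphs}
\label{sec:balloon}

From now on $d\geq3$ is fixed, and $F$ and $H$ denote $2$-connected cubic graphs.

\begin{defi}
A \emph{balloon}\footnote{O and West~\cite{OW} use this word for a maximal $2$-edge-connected subgraph incident with a single bridge.} is a copy of $K_{d,d}$ with one edge subdivided by a new vertex, its \emph{tip}. To obtain the graph $F^*$, subdivide every edge of $F$ by a \emph{midpoint}, and join every midpoint to the tip of its own new balloon. The joining edges are called \emph{strings}; see Figure~\ref{fig:balloon}.
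\end{defi}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[dot/.style={circle,fill,inner sep=1.5pt}]
\node[dot,label=left:$u$] (u) at (0,1) {};
\node[dot,label=left:$c$] (c) at (0,0) {};
\node[dot,label=left:$v$] (v) at (0,-1) {};
\node[dot,label=above:$t$] (t) at (2,0) {};
\foreach \i in {1,2,3} {
  \node[dot] (x\i) at (1.8+1.2*\i,0.8) {};
  \node[dot] (y\i) at (1.8+1.2*\i,-0.8) {};
}
\draw (u)--(c)--(v) (x1)--(t)--(y1);
\draw (x1)--(y2) (x1)--(y3) (x2)--(y1) (x2)--(y2) (x2)--(y3)
      (x3)--(y1) (x3)--(y2) (x3)--(y3);
\draw[dashed] (c)--(t);
\end{tikzpicture}
\caption{An edge $uv$ of $F$ with its midpoint $c$, string $ct$ and balloon, for $d=3$.}
\label{fig:balloon}
\end{figure}

The graph $F^*$ has the following properties.
\begin{itemize}
\item[(a)] It is connected and triangle-free. Balloon vertices other than tips have degree $d$, and all other vertices have degree $3$.
\item[(b)] No two strings are adjacent.
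\item[(c)] Two adjacent edges that are not strings lie on a common cycle.
\end{itemize}
The first two are immediate. For (c), delete the strings. The remaining components are subdivisions of $F$ and $K_{d,d}$, so they are $2$-connected.

Let $f:L(F^*)\to L(H^*)$ be a homomorphism. The edges at a vertex $v$ of $F^*$ have distinct, pairwise adjacent images. As $H^*$ is triangle-free, these images share a unique vertex, which we denote by $\varphi(v)$. Thus $f$ maps the edges at $v$ injectively to the edges at $\varphi(v)$.

\begin{lemma}\label{lem:strings}
Every homomorphism $f:L(F^*)\to L(H^*)$ maps strings to strings.
\end{lemma}

\begin{proof}
Let $s$ be the string of a balloon $B$, and let $e,e'$ be the two edges of $B$ at its tip $t$. Suppose that $f(s)$ is not a string. By (b) we may assume that $f(e)$ is not a string either. By (c) some cycle $C$ of $H^*$ contains $f(s)$ and $f(e)$. It avoids $f(e')$, which is a third edge at $\varphi(t)$.

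Consider the spanning subgraph of $B$ formed by the edges that $f$ maps into $C$. In this subgraph $t$ has degree $1$. At any other vertex $v$ of $B$ there are $d$ edges, and $f$ maps them bijectively onto the edges at $\varphi(v)$, since $H^*$ has maximum degree $d$. So $v$ has degree $0$ or $2$ in the subgraph. We have found a graph with exactly one vertex of odd degree, which is impossible.
\end{proof}

\section{Final construction}
\label{sec:final}

A \emph{covering} is a homomorphism that maps the neighbors of each vertex bijectively onto the neighbors of its image. We say that $F$ \emph{covers} $H$ if there is a covering $F\to H$.

\begin{prop}\label{prop:cover}
$L(F^*)\to L(H^*)$ if and only if $F$ covers $H$.
\end{prop}

\begin{proof}
A covering extends to a homomorphism $F^*\to H^*$ that copies the midpoint, string and balloon of each edge onto those of its image. The extension is injective on every neighborhood, so it takes adjacent edges to adjacent edges.

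Conversely, let $f:L(F^*)\to L(H^*)$ be a homomorphism. Call an edge \emph{red} if it is adjacent to a string. By Lemma~\ref{lem:strings}, $f$ maps red edges to red edges. There are three red edges at each original vertex of $F$ or $H$, two at each midpoint or tip, and at most one at any other vertex. Hence $\varphi(V_F)\subseteq V_H$.

Let $uv$ be an edge of $F$ with midpoint $c$. By Lemma~\ref{lem:strings} the vertex $\varphi(c)$ lies on a string, so it differs from $\varphi(u)$ and $\varphi(v)$. Therefore
\[
f(uc)=\varphi(u)\varphi(c)\qquad\text{and}\qquad f(vc)=\varphi(v)\varphi(c).
\]
These two edges are distinct, so they are the halves of an edge $\varphi(u)\varphi(v)$ of $H$. The three halves at $u$ have distinct images, and hence so do the three neighbors of $u$ in $F$. Thus $\varphi$ restricts to a covering $F\to H$.
\end{proof}

For $n\geq3$, the \emph{prism} $R_n$ has vertex set $\mathbb Z_n\times\{0,1\}$, with $(i,j)$ adjacent to $(i\pm1,j)$ and $(i,1-j)$. It is cubic and $2$-connected. The next fact is standard.

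\begin{lemma}\label{lem:prism}
$R_n$ covers $R_m$ if and only if $m$ divides $n$.
\end{lemma}

\begin{proof}
If $m$ divides $n$, reduce the first coordinate modulo $m$. Conversely, under a covering the preimages of two adjacent vertices are joined by a perfect matching. Since $R_m$ is connected, all its vertices have the same number $k$ of preimages, and $2n=2mk$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given a countable partial order $(Q,\preceq)$, take the sets $U(x)$ from Lemma~\ref{lem:order}. Let $G_x$ be the disjoint union of the graphs $R_n^*$, $n\in U(x)$. It has maximum degree $d$, so $L(G_x)\in[K_d,K_{d+1})_{\mathcal L}$ by Corollary~\ref{cor:interval}.

The components of $L(G_x)$ are the graphs $L(R_n^*)$, and $L(G_x)\to L(G_y)$ holds exactly when each of them maps to some component of $L(G_y)$. By Proposition~\ref{prop:cover} and Lemma~\ref{lem:prism}, this says that every $n\in U(x)$ has a divisor in $U(y)$. That is equivalent to $x\preceq y$.
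\end{proof}

\section{Concluding remarks}
\label{sec:concluding}

We used only that $K_{d,d}$ is $d$-regular, $2$-connected and triangle-free. As a consequence, the graphs $G_x$ can be given girth at least any prescribed $g\geq4$. Sachs~\cite{Sachs} proved that for every $r\geq3$ there is a Hamiltonian, hence $2$-connected, $r$-regular graph of girth $g$. Use such a graph with $r=d$ in place of $K_{d,d}$. To replace the prism $R_n$, take such a graph $F$ with $r=3$ and an edge $uv$ of it, and link $n$ copies of $F-uv$ by the edges $u_iv_{i+1}$, $i\in\mathbb Z_n$. The result is a connected cubic graph covering $F$. It therefore has girth at least $g$ and no bridge, so it is $2$-connected. The proof of Lemma~\ref{lem:prism} applies with $|V_F|$ in place of $2$.

For $d=3$ our graphs are cubic. For $d>3$ they are not regular, and we have not pursued the $d$-regular variant sketched in the concluding remarks of~\cite{FHL}.

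\end{document}
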